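\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathsf e}
\newcommand{\g}{\mathfrak g}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Single-Measurement Recovery of the Viscosity or Shear Modulus of an Incompressible Medium Initially at Rest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

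\begin{abstract}
We consider the determination of a spatially varying viscosity in the nonstationary Navier--Stokes equations in two and three dimensions. We prove that one smooth boundary input, applied to a fluid at rest on an arbitrary open part of the boundary, and the traction on that part during an arbitrarily short time determine the viscosity. The viscosity is only required to be bounded, measurable and uniformly positive, and Lipschitz near the inaccessible wall if there is one. The same theorem holds for the Stokes system and for the shear modulus of an incompressible elastic body in every dimension \(n\ge2\). The pressure transmits a boundary impulse instantly as a potential flow, and the first viscous term in the short-time response is exactly linear in the coefficient. For a smooth unbounded elastic medium we also show that one exterior force, producing an affine displacement, gives conditional H\"older stability under a convexity condition. This part uses a Carleman estimate for sources in divergence form.
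\end{abstract}

\tableofcontents

\section{Introduction}

In an incompressible isotropic medium, the part of the stress that is not pressure is governed by one scalar coefficient. This is the viscosity of a fluid or the shear modulus of a solid. We ask whether it can be found from one boundary experiment on a medium that is at rest beforehand.

Let \(\Omega\subset\R^n\) be a bounded connected open set with smooth boundary, and let \(\Gamma\subset\partial\Omega\) be a nonempty relatively open set. With \(\e(u)=\frac12(\nabla u+\nabla u^{\mathsf T})\), consider
\begin{equation}\label{eq:model}
\begin{cases}
\partial_t^m u+\kappa(u\cdot\nabla)u-\diver(2\mu(x)\e(u))+\nabla p=0,\quad \diver u=0&\text{in }\Omega\times(0,T),\\
u=g&\text{on }\partial\Omega\times(0,T),\\
\partial_t^ju(\cdot,0)=0,\quad 0\le j<m&\text{in }\Omega.
\end{cases}
\end{equation}
We treat three models:
\begin{itemize}
\item the Navier--Stokes equations, \((m,\kappa)=(1,1)\), for \(n=2,3\);
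\item the Stokes system, \((m,\kappa)=(1,0)\), for \(n\ge2\);
\item incompressible elastodynamics, \((m,\kappa)=(2,0)\), for \(n\ge2\).
\end{itemize}
The input \(g\) vanishes outside \(\Gamma\), so \(\partial\Omega\setminus\Gamma\) is an inaccessible no-slip wall. The measurement is the traction
\begin{equation}\label{eq:traction}
\mathcal C_T(u)=(2\mu\e(u)\nu-p\nu)\big|_{\Gamma\times(0,T)},
\end{equation}
where \(\nu\) is the outer normal. It is understood weakly, and up to the additive function of time in the pressure. The inverse problem is to determine \(\mu\) from \(\mathcal C_T(u)\) for one input \(g\) that does not depend on \(\mu\).

\subsection*{Related work}

For stationary flows, uniqueness of the viscosity is proved in dimension three in \cite{HLW,LW} and in the plane in \cite{IY15,LUW}. These theorems use all Cauchy data on the whole boundary and require several derivatives of \(\mu\). For nonstationary flow, the Lipschitz estimate of \cite{FDJN} uses one solution, but that solution must be known throughout the domain at a fixed time. To our knowledge, uniqueness from boundary data was open for merely bounded viscosities, for data on an arbitrary part of the boundary, and for a single boundary experiment. Theorem~\ref{thm:unique} answers these questions for the time-dependent equations. It makes no claim about the stationary problem.

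For compressible elastic bodies, uniqueness from complete boundary maps has recently been obtained in \cite{OAI,DDDZ}. For a scalar Kelvin--Voigt equation, a low-frequency expansion is used in \cite{QFX} to reduce the recovery of a viscosity to an integral identity for harmonic functions. Our reduction has a similar outcome, but it occurs at high frequency and is caused by the pressure. The use of products of harmonic functions goes back to Calder\'on \cite{Cal}. For local data we adapt the Kelvin transform and Runge approximation argument of \cite{DKSU}. Encoding countably many experiments in one input is also a known device; see \cite{HLO,KLLY}.

Stable recovery from one measurement is usually based on the method of Bukhgeim and Klibanov \cite{BK}; see \cite{IY03} for the acoustic equation and \cite{BY} for the Lam\'e system. That method needs a prescribed nondegenerate state in the interior. For scalar media at rest, it has been adapted to impulsive plane waves in \cite{RS}.

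Our starting point is the work of Diao and Durdiev \cite{DD} on a wave equation with memory. They prescribe an affine initial displacement, which the homogeneous operator annihilates. The first nontrivial time derivative of the response is then linear in the unknown coefficient. They control the remaining divergence-form source without differentiating it in space, absorb it by its vanishing at \(t=0\), and finish with a transport estimate.

\subsection*{Main results and proof strategy}

In an incompressible medium, such an interior state can be produced from outside. If \(h\) is harmonic, then \(\alpha(t)\nabla h(x)\) solves the homogeneous linear equations for every profile \(\alpha\), because its inertia is balanced by the pressure. This is the classical description of impulsively started flow \cite{Bat}. Affine fields correspond to quadratic \(h\). As in \cite{DD}, an inhomogeneity then acts as a source in divergence form, namely \(\alpha(t)\diver(2\mu\nabla^2h)\).

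For Theorem~\ref{thm:unique}, we only test this source weakly, so no derivative of \(\mu\) is needed in the interior. The short-time response contains \(\int\mu|\nabla^2h|^2\), together with a larger contribution from the boundary layer at the wall. We separate the leading term of the layer by its order of growth. We remove the rest with harmonic functions that are exponentially smaller on the wall than on the support of the coefficient difference. Causality allows all the required inputs to be combined in one, even for the nonlinear equations.

For Theorem~\ref{thm:stable}, we use one quadratic \(h\) and apply the scheme of \cite{DD} to the vorticity. This gives H\"older stability for an elastic medium at rest, with a force supported away from the unknown region.

Section~\ref{sec:setting} states the results, and Section~\ref{sec:forward} treats the forward problems. Sections~\ref{sec:reduction} and~\ref{sec:harmonic} contain the short-time analysis and the completeness argument. Section~\ref{sec:carleman} contains the weighted estimates. Both theorems are proved in Section~\ref{sec:proofs}.

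\paragraph{Notation.}
We write \((\cdot,\cdot)\) and \(\norm\cdot\) for the \(L^2\) product and norm, and set
\[
V=\{v\in H_0^1(\Omega;\R^n):\diver v=0\},\qquad
a_\mu(v,w)=2\int\mu\,\e(v):\e(w)\dd x.
\]
Also \((\nabla\wedge w)_{jk}=\partial_jw_k-\partial_kw_j\). The relation \(X\lesssim Y\) means \(X\le CY\) with \(C\) independent of the large parameter in use.

\section{Problem setting and main results}\label{sec:setting}

The admissible class is
\[
\mathcal M_\Gamma=\left\{\mu\in L^\infty(\Omega):
\begin{array}{l}
\operatorname{ess\,inf}\mu>0,\text{ and }\mu\text{ is Lipschitz on }\Omega\cap\mathcal N\\
\text{for some open set }\mathcal N\supset\partial\Omega\setminus\Gamma
\end{array}\right\}.
\]
The set \(\mathcal N\) may depend on \(\mu\), and the values of \(\mu\) there are unknown. For \(\Gamma=\partial\Omega\) there is no regularity assumption at all.

Let \(G\in C^\infty(\overline\Omega\times[0,\infty))\) be solenoidal and flat at \(t=0\), with boundary value \(g\). For \(\theta\in C_c^\infty([0,T))\) and solenoidal \(v\in H^1(\Omega)\), put
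\begin{equation}\label{eq:T}
\mathcal T_u(\theta,v)=\int_0^T\Bigl[(-1)^m\theta^{(m)}(u,v)+\theta\,a_\mu(u,v)+\kappa\theta\,(u\cdot\nabla u,v)\Bigr]\dd t.
\end{equation}
A \emph{weak solution} of \eqref{eq:model} is a field \(u=G+y\), with \(y\in L^\infty(0,T;L^2)\cap L^2(0,T;V)\), such that \(\mathcal T_u(\theta,v)=0\) for all \(\theta\) and all \(v\in V\). For \(m=1\) we also require the Leray energy inequality
\begin{equation}\label{eq:leray}
\tfrac12\norm{y(t)}^2+\int_0^ta_\mu(y,y)
\le-\int_0^t\bigl[(G_t,y)+a_\mu(G,y)+\kappa(u\cdot\nabla G,y)\bigr]
\quad\text{for a.e. }t.
\end{equation}
For \(m=2\) we require \(y\in C([0,T];V)\cap C^1([0,T];L^2)\).

\begin{proposition}\label{prop:forward}
For \(\mu\in\mathcal M_\Gamma\), a weak solution exists. Every weak solution satisfies
\begin{equation}\label{eq:forward}
\norm u_{L^2(0,t;H^1(\Omega))}\le C\norm G_{C^2(\overline\Omega\times[0,t])},\qquad 0<t\le T,
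\end{equation}
with \(C\) independent of \(t\).
\end{proposition}

For a weak solution, \(\mathcal T_u(\theta,v)\) depends on \(v\) only through its trace. For smooth solutions it is the integral of the traction against \(\theta v\). We therefore define \eqref{eq:traction} by
\[
\mathcal C_T(u)(\theta,v|_{\partial\Omega})=\mathcal T_u(\theta,v),
\qquad \theta\in C_c^\infty((0,T)),\quad v|_{\partial\Omega}\in C_c^\infty(\Gamma;\R^n).
\]

\subsection{The single-measurement setting}

Fix a nonempty open set \(\Gamma_0\subset\partial\Omega\) with \(\overline{\Gamma_0}\subset\Gamma\), and let
\[
\mathcal H=\{h\in C^\infty(\overline\Omega;\R):\Delta h=0,\ \partial_\nu h=0\text{ on }\partial\Omega\setminus\Gamma_0\}.
\]
Choose a countable set \(\mathcal H_0\subset\mathcal H\) that is dense for the \(C^2(\overline\Omega)\) norm. Choose cutoffs \(\chi_i\in C_c^\infty(\Gamma)\), equal to one on \(\Gamma_0\), such that every compact subset of \(\Gamma\) lies in the interior of some set \(\{\chi_i=1\}\). The boundary fields
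\begin{equation}\label{eq:family}
\chi_i\nabla h|_{\partial\Omega},\qquad i\ge1,\quad h\in\mathcal H_0,
\end{equation}
have zero flux. Fix a smooth solenoidal extension of each to \(\overline\Omega\).

List these extensions so that each occurs infinitely often. Insert zeros so that the resulting sequence \((G_k)\) satisfies, for every \(j\), the bound \(\norm{G_k}_{C^j}\le k\) for all large \(k\). Let \(0\le\varphi\in C_c^\infty((1,2))\) have integral one, and set
\begin{equation}\label{eq:input}
t_k=4^{-k},\qquad \varepsilon_k=e^{-1/t_k^2},\qquad
G(x,t)=\sum_{k\ge1}\varepsilon_k\varphi(t/t_k)G_k(x),\qquad g=G|_{\partial\Omega}.
\end{equation}
The terms have disjoint supports in time and tend to zero in every \(C^j\). Thus \(G\) is smooth and flat at \(t=0\). It depends only on \(\Omega\) and \(\Gamma\).

\begin{theorem}\label{thm:unique}
Consider any of the three models \eqref{eq:model}, with the input \eqref{eq:input}. Let \(\mu_1,\mu_2\in\mathcal M_\Gamma\), let \(T>0\), and let \(u_1,u_2\) be corresponding weak solutions. If \(\mathcal C_T(u_1)=\mathcal C_T(u_2)\), then \(\mu_1=\mu_2\) almost everywhere in \(\Omega\).
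\end{theorem}

\subsection{Affine excitation, Carleman geometry and stability}

For the stability result, the elastic medium fills \(\R^n\), \(n\ge2\), and is homogeneous outside \(\Omega\). Given \(c_0,M>0\) and an integer \(\ell\), let
\[
\mathcal S=\{\mu\in C^\infty(\R^n):\mu=1\text{ outside }\Omega,\ \mu\ge c_0,\ \norm\mu_{C^\ell}\le M\}.
\]
Fix a nonzero symmetric trace-free matrix \(E\). Choose a solenoidal \(f\in C_c^\infty(\R^n;\R^n)\) and \(\Theta\in C_c^\infty(\R^n)\) such that \(f=Ex\) and \(\Theta=\frac12x\cdot Ex\) near \(\overline\Omega\). With \(\alpha(t)=t_+^3/6\), let \(u_\mu\) be the finite-energy solution of
\begin{equation}\label{eq:whole}
u_{tt}-\diver(2\mu\e(u))+\nabla p=\alpha''(f-\nabla\Theta)-\alpha\Delta f,
\qquad\diver u=0,\qquad u|_{t\le0}=0.
\end{equation}
The force vanishes near \(\overline\Omega\) and does not depend on \(\mu\). We measure only the displacement on \(\partial\Omega\), and write
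\[
\mathcal D_T=\norm{u_{\mu_1}-u_{\mu_2}}_{L^2(\partial\Omega\times(0,T))}.
\]
Fix \(x_0\notin\overline\Omega\) and \(c_1\in(0,2)\). The geometric condition, imposed on only one of the two coefficients, is
\begin{equation}\label{eq:convex}
|x-x_0|\,|\nabla\mu_1(x)|\le(2-c_1)\mu_1(x),\qquad x\in\overline\Omega.
\end{equation}

\begin{theorem}\label{thm:stable}
There is \(\ell=\ell(n)\) with the following property. There exist \(T,C>0\) and \(\vartheta\in(0,1)\), depending only on \(\Omega,E,x_0,c_0,c_1,M\), such that
\[
\norm{\mu_1-\mu_2}_{H^1(\Omega)}\le C\mathcal D_T^{\vartheta}
\]
for all \(\mu_1,\mu_2\in\mathcal S\) with \(\mu_1\) satisfying \eqref{eq:convex}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:unique} needs no geometric condition, and it does not use uniqueness of Navier--Stokes solutions. For a compressible solid, finite propagation speed rules out such a short-time statement. The theorem is qualitative, and its input contains infinitely many pulses. Theorem~\ref{thm:stable} uses a simple input and is quantitative, but it requires smoothness, convexity and a long observation time.
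\end{remark}

\section{The forward problems}\label{sec:forward}

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
By Korn's inequality, \(a_\mu\) is bounded and coercive on \(V\). The standard Galerkin construction \cite[Chapter~III]{Temam} uses no other property of this form, and gives existence. For \(m=1\), Young's inequality bounds the right-hand side of \eqref{eq:leray} by
\[
\frac12\int_0^ta_\mu(y,y)+C\int_0^t\norm y^2+C\norm G_{C^1(\overline\Omega\times[0,t])}^2.
\]
Here \(C\) may depend on \(\norm G_{C^1(\overline\Omega\times[0,T])}\). Gronwall's inequality gives \eqref{eq:forward}. For \(m=2\), use the energy identity for \(y\), integrate the term \(a_\mu(G,y_t)\) by parts in time, and apply Gronwall's inequality again.
\end{proof}

We turn to \eqref{eq:whole}. Let \(\mathbb P\) be the Leray projection on \(\R^n\), and let \(\mathcal A_\mu\) be the self-adjoint operator defined by \(a_\mu\) on solenoidal \(L^2\) fields. Set
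\begin{equation}\label{eq:y}
y_\mu(t)=\mathcal A_\mu^{-1/2}\sin(t\mathcal A_\mu^{1/2})\,\mathbb P(2E\nabla\mu),\qquad t\ge0.
\end{equation}

\begin{lemma}\label{lem:whole}
We have \(u_\mu=\alpha f+\int_0^t\alpha(t-t')y_\mu(t')\dd t'\). For every \(k\) there is \(\ell=\ell(k,n)\) such that \(y_\mu\) and the modified pressure \(p+\alpha''\Theta\) are bounded in \(C^k([0,T];H^k(\R^n))\), uniformly for \(\mu\in\mathcal S\).
\end{lemma}

\begin{proof}
Since \(\diver(2\mu\e(f))=\Delta f+2E\nabla\mu\), the fields \(z=u_\mu-\alpha f\) and \(p'=p+\alpha''\Theta\) satisfy
\[
z_{tt}-\diver(2\mu\e(z))+\nabla p'=2\alpha E\nabla\mu.
\]
Duhamel's formula gives the representation. Difference quotients preserve solenoidal fields, so the usual elliptic argument shows that the graph norm of \(\mathcal A_\mu^j\) is equivalent to the \(H^{2j}\) norm. The constants depend on \(c_0\) and finitely many derivatives of \(\mu\). The spectral theorem now bounds \(y_\mu\). The pressure is
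\[
p'=\Delta^{-1}\diver\diver\bigl(2\mu\e(z)+2\alpha(\mu-1)E\bigr),
\]
and \(\Delta^{-1}\diver\diver\) is bounded on each \(H^k\).
\end{proof}

\section{Temporal localization and boundary reduction}\label{sec:reduction}

For \(\lambda\ge1\), let \(B_\lambda(v,w)=\lambda(v,w)+a_\mu(v,w)\) on \(\Omega\). For a smooth boundary field \(g_*\) of zero flux, define
\begin{equation}\label{eq:energy}
\mathcal E^\mu_\lambda(g_*)=\min\{B_\lambda(v,v):v\in H^1(\Omega),\ \diver v=0,\ v|_{\partial\Omega}=g_*\}.
\end{equation}
We first extract these energies from the measurement, and then compute their asymptotics.

\subsection{Separation of the pulses}

Fix \(\eta\in C_c^\infty((\frac12,4))\) with \(\eta=1\) on \([1,3]\), and put
\[
\theta_k(t)=\eta(t/t_k)e^{-t/t_k^2},\qquad\lambda_k=t_k^{-2m},\qquad
m_k=\int\theta_k(t)\varphi(t/t_k)\dd t\ge t_ke^{-2/t_k}.
\]

\begin{proposition}\label{prop:pulses}
Let \(g_*\) be one of the fields \eqref{eq:family}, and let \(u\) be a weak solution with input \eqref{eq:input}. As \(k\to\infty\) through the indices for which \(G_k\) is the chosen extension of \(g_*\),
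\[
\frac{\mathcal C_T(u)(\theta_k,g_*)}{\varepsilon_km_k}-\mathcal E^\mu_{\lambda_k}(g_*)\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Let \(v_k\) be the minimizer in \eqref{eq:energy} for \(\lambda=\lambda_k\). It is \(B_{\lambda_k}\)-orthogonal to \(V\), and \(\norm{v_k}_{H^1}\lesssim\lambda_k^{1/2}\) by Korn's inequality. Only the \(k\)th pulse meets \(\supp\theta_k\). Since \(u(t)-G(t)\in V\), we have there
\[
B_{\lambda_k}(u(t),v_k)=\varepsilon_k\varphi(t/t_k)\mathcal E^\mu_{\lambda_k}(g_*).
\]
Write \((-1)^m\theta_k^{(m)}=\lambda_k\theta_k+\rho_k\). Then \(\rho_k\) is supported in \([t_k/2,t_k]\cup[3t_k,4t_k]\), and \(|\rho_k(t)|\lesssim t_k^{-3}e^{-t/t_k^2}\). By \eqref{eq:T},
\[
\mathcal C_T(u)(\theta_k,g_*)=\varepsilon_km_k\mathcal E^\mu_{\lambda_k}(g_*)
+\int\rho_k(u,v_k)\dd t+\kappa\int\theta_k(u\cdot\nabla u,v_k)\dd t.
\]
Estimate \eqref{eq:forward} gives
\[
\norm u_{L^2(0,t_k;H^1)}\lesssim t_k^{-3}\varepsilon_{k+1},\qquad
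\norm u_{L^2(0,4t_k;H^1)}\lesssim t_k^{-3}\varepsilon_k.
\]
For \(n\le3\), we also have \(|(u\cdot\nabla u,v_k)|\lesssim\norm u_{H^1}^2\norm{v_k}_{H^1}\). The last two integrals are therefore bounded, for a fixed \(N\), by
\[
Ct_k^{-N}\bigl(\varepsilon_{k+1}+\varepsilon_ke^{-3/t_k}+\varepsilon_k^2\bigr).
\]
Since \(\varepsilon_{k+1}=\varepsilon_k^{16}\), this is \(o(\varepsilon_kt_ke^{-2/t_k})\).
\end{proof}

\subsection{The potential flow and the wall layer}

We use two classical facts \cite[Chapter~I, \S2]{Temam}. The divergence has a bounded right inverse from mean-zero \(L^2(\Omega)\) functions to \(H_0^1(\Omega)\). The solution of \(-\Delta v+\nabla\pi=F\), \(v\in V\), with \(\pi\) of mean zero, satisfies \(\norm\pi_{H^1}\le C\norm F\).

\begin{lemma}\label{lem:div}
For \(q\in L^2(\Omega)\) of mean zero there is \(y\in H_0^1(\Omega)\) with
\[
\diver y=q,\qquad\norm y_{H^1}\le C\norm q,\qquad\norm y\le C\norm q_{(H^1(\Omega))^*}.
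\]
\end{lemma}

\begin{proof}
Take the solution of \(\diver y=q\) in \(H_0^1\) that minimizes \(\norm{\nabla y}\). It satisfies the first bound, and \((\nabla y,\nabla v)=0\) for \(v\in V\). For \(F,v,\pi\) as above, \((y,F)=-(q,\pi)\), which gives the second bound.
\end{proof}

Let \(\chi\) be one of the cutoffs \(\chi_i\), and set
\begin{equation}\label{eq:K}
K=\supp(1-\chi)\subset\partial\Omega\setminus\Gamma_0,\qquad
\norm h_K=\sup_K\bigl(|\nabla h|+|\nabla^2h|\bigr).
\end{equation}
We put \(\norm h_K=0\) if \(K\) is empty.

\begin{proposition}\label{prop:asymptotics}
Suppose that \(\mu\in L^\infty(\Omega)\) is uniformly positive and is Lipschitz near \(K\). For \(h\in\mathcal H\), let \(b=(1-\chi)\nabla h|_{\partial\Omega}\). Then
\begin{equation}\label{eq:asymptotics}
\mathcal E^\mu_\lambda(\chi\nabla h)
=\lambda\norm{\nabla h}^2+\sqrt\lambda\int_{\partial\Omega}\sqrt\mu\,|b|^2\dd S
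+2\int_\Omega\mu|\nabla^2h|^2\dd x+R_\lambda(h),
\end{equation}
where \(\limsup_{\lambda\to\infty}|R_\lambda(h)|\le C\norm h_K^2\), and \(C\) is independent of \(h\).
\end{proposition}

\begin{proof}
Put \(\delta=\lambda^{-1/2}\) and \(\beta=\norm h_K\). The field \(b\) is tangential, and \(\norm b_{C^1}\lesssim\beta\). All implicit constants below are independent of \(h\).

\medskip\noindent\emph{Step 1: The layer.}
Near the boundary, let \(d=\dist(\cdot,\partial\Omega)\) and \(N=\nabla d\), and let \(\Pi\) be the nearest-point projection. Set
\[
\tilde\mu=\mu\circ\Pi,\qquad
z=-\zeta(d)\,(b\circ\Pi)\exp\Bigl(-\frac{d}{\delta\sqrt{\tilde\mu}}\Bigr).
\]
Here \(\zeta\) is a fixed cutoff equal to one near zero, with support so small that \(\mu\) is Lipschitz near \(\supp z\). The field \(z\) is Lipschitz, equals \(-b\) on the boundary, and satisfies \(z\cdot N=0\). Let \(\varpi=e^{-cd/\delta}\), where \(c>0\) is small enough to absorb powers of \(d/\delta\). Then
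\begin{equation}\label{eq:layer}
z=O(\beta\varpi),\qquad
\nabla z=-\frac{z\otimes N}{\delta\sqrt{\tilde\mu}}+O(\beta\varpi),\qquad
\diver z=O(\beta\varpi).
\end{equation}
Put \(S=-\delta^{-1}\sqrt{\tilde\mu}\,(z\otimes N+N\otimes z)\). From \eqref{eq:layer} and \(|\mu-\tilde\mu|\lesssim d\) we get
\[
2\mu\e(z)=S+O(\beta\varpi),\qquad
\diver S=\lambda z+O(\delta^{-1}\beta\varpi),\qquad
S\nu=\delta^{-1}\sqrt\mu\,z\ \text{ on }\partial\Omega.
\]
Integration by parts gives, for every \(y\in H^1(\Omega)\),
\[
B_\lambda(z,y)=\sqrt\lambda\int_{\partial\Omega}\sqrt\mu\,z\cdot y\dd S
+O\Bigl(\beta\int_\Omega\varpi\,(\delta^{-1}|y|+|\nabla y|)\dd x\Bigr).
\]
Since \(\norm\varpi^2\lesssim\delta\), it follows that
\begin{equation}\label{eq:Bz}
\begin{aligned}
B_\lambda(z,z)&=\sqrt\lambda\int_{\partial\Omega}\sqrt\mu\,|b|^2\dd S+O(\beta^2),\\
|B_\lambda(z,y)|&\lesssim\beta B_\lambda(y,y)^{1/2}\qquad(y\in H_0^1(\Omega)).
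\end{aligned}
\end{equation}
On \(\supp z\) we have \(|\nabla^2h|\le\beta+C_hd\), with \(C_h\) depending on \(h\), and \(|\nabla z|\lesssim\delta^{-1}\beta\varpi\). Hence
\begin{equation}\label{eq:cross}
\limsup_{\lambda\to\infty}|a_\mu(\nabla h,z)|\lesssim\beta^2.
\end{equation}

\medskip\noindent\emph{Step 2: Correction of the divergence.}
The function \(\diver z\) has mean zero because \(b\) is tangential. The trace inequality on the surfaces \(\{d=\text{const}\}\) gives \(\int\varpi|q|\lesssim\delta\norm q_{H^1}\). Thus
\[
\norm{\diver z}\lesssim\beta\delta^{1/2},\qquad
\norm{\diver z}_{(H^1)^*}\lesssim\beta\delta.
\]
Lemma~\ref{lem:div} gives \(y_1\in H_0^1\) with \(\diver y_1=-\diver z\), \(B_\lambda(y_1,y_1)\lesssim\beta^2\), and \(\norm{y_1}_{H^1}\to0\). Therefore the solenoidal field \(Z=z+y_1\) also satisfies \eqref{eq:Bz} and \eqref{eq:cross}.

\medskip\noindent\emph{Step 3: The minimizer.}
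The competitors in \eqref{eq:energy} are the fields \(\nabla h+Z+y\) with \(y\in V\). Since \(Z+y\) is solenoidal and tangential, it is orthogonal to \(\nabla h\) in \(L^2\). The minimizing \(y=y_0\) is thus determined by
\[
B_\lambda(y_0,y)=-B_\lambda(Z,y)-a_\mu(\nabla h,y),\qquad y\in V,
\]
and
\begin{equation}\label{eq:min}
\mathcal E^\mu_\lambda(\chi\nabla h)=\lambda\norm{\nabla h}^2+a_\mu(\nabla h,\nabla h)+B_\lambda(Z,Z)+2a_\mu(\nabla h,Z)-B_\lambda(y_0,y_0).
\end{equation}
Taking \(y=y_0\) shows that \(B_\lambda(y_0,y_0)\) stays bounded. Consequently \(y_0\) is bounded in \(H_0^1\) and tends to zero in \(L^2\), so it tends to zero weakly in \(H_0^1\). The functional \(a_\mu(\nabla h,\cdot)\) is bounded on \(H_0^1\) and independent of \(\lambda\). Hence \(a_\mu(\nabla h,y_0)\to0\), with no regularity of \(\mu\) required. It follows that
\[
B_\lambda(y_0,y_0)\le C\beta B_\lambda(y_0,y_0)^{1/2}+o(1),
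\]
so \(\limsup B_\lambda(y_0,y_0)\lesssim\beta^2\). Substitution in \eqref{eq:min} proves \eqref{eq:asymptotics}.
\end{proof}

\section{Recovery from Hessians of harmonic functions}\label{sec:harmonic}

The remainder in \eqref{eq:asymptotics} is not known explicitly. This section shows that its bound is sufficient. We begin with a standard support theorem.

\begin{lemma}\label{lem:support}
Let \(F\) be a compactly supported distribution on \(\R^n\), and let \(b>0\). Suppose that for every unit vector \(\omega\) there are \(C,N\) with
\[
|\langle F,e^{\tau\omega\cdot z}\rangle|\le C\tau^Ne^{b\tau},\qquad\tau\ge1.
\]
Then \(\supp F\subset\{|z|\le b\}\).
\end{lemma}

\begin{proof}
The pairing is an entire function of \(\tau\) of exponential type, and it is polynomially bounded on the imaginary axis. By the Phragm\'en--Lindel\"of principle in the two right quadrants, it is bounded by a polynomial times \(e^{b\operatorname{Re}\tau}\) for \(\operatorname{Re}\tau\ge0\). By the Paley--Wiener--Schwartz theorem, the push-forward of \(F\) under \(z\mapsto\omega\cdot z\) is supported in \((-\infty,b]\).

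Let \(b'>b\), and let \(q\in C^\infty(\R)\) vanish on \((-\infty,b']\). Then \(\langle F,q(\omega\cdot z)\rangle=0\) for all \(\omega\in\R^n\) near the unit sphere. Differentiation in \(\omega\) gives \(\langle F,z^\sigma q^{(|\sigma|)}(\omega\cdot z)\rangle=0\) for every multi-index \(\sigma\). Every such \(q\) is the \(|\sigma|\)th derivative of another function of the same kind. Thus the compactly supported distribution \(q(\omega\cdot z)F\) annihilates all polynomials, and so it vanishes.
\end{proof}

\begin{proposition}\label{prop:complete}
Let \(r\in L^\infty(\Omega)\), and let \(K\subset\partial\Omega\setminus\Gamma_0\) be compact. If
\begin{equation}\label{eq:hyp}
\Bigl|\int_\Omega r|\nabla^2h|^2\dd x\Bigr|\le C\norm h_K^2\qquad\text{for all }h\in\mathcal H,
\end{equation}
then \(r=0\).
\end{proposition}

\begin{proof}
Extend \(r\) by zero and let \(\Sigma=\supp r\). Push a small piece of \(\Gamma_0\) outward. This gives a smooth connected domain \(\widetilde\Omega\supset\Omega\) such that \(\partial\Omega\setminus\Gamma_0\subset\partial\widetilde\Omega\) and \(\widetilde\Omega\setminus\overline\Omega\) contains a ball \(B_0\). Let \(O\) be the component of \(\widetilde\Omega\setminus\Sigma\) containing \(B_0\).

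\medskip\noindent\emph{Step 1: Runge approximation.}
For \(F\in C_c^\infty(\widetilde\Omega)\) of mean zero, let \(h_F\) solve \(-\Delta h_F=F\) in \(\widetilde\Omega\) with zero Neumann data. If \(\supp F\subset B_0\), then \(h_F|_\Omega\in\mathcal H\). We claim that \eqref{eq:hyp} holds for \(h_F\) whenever \(\supp F\subset O\).

It suffices to approximate \((\nabla h_F,\nabla^2h_F)\) uniformly on \(\Sigma\cup K\), using sources in \(B_0\). Let \(\mathcal L(h)\) be the integral of \((\nabla h,\nabla^2h)\) against a finite vector measure on \(\Sigma\cup K\). Suppose that \(\mathcal L(h_F)=0\) for all mean-zero sources in \(B_0\). Let \(\mathcal G(x,y)\) be the Neumann function of \(\widetilde\Omega\). For \(\supp F\subset O\),
\[
\mathcal L(h_F)=\int F(y)w(y)\dd y,\qquad w(y)=\mathcal L(\mathcal G(\cdot,y)).
\]
Off the diagonal, \(\Delta_y\mathcal G\) is constant, and \(\mathcal L\) involves only derivatives in \(x\). Hence \(w\) is harmonic in \(O\). It is constant in \(B_0\), and therefore in \(O\). So \(\mathcal L(h_F)=0\) for all mean-zero sources in \(O\), and the Hahn--Banach theorem proves the claim. Adding the estimates for real and imaginary parts extends it to complex \(F\).

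\medskip\noindent\emph{Step 2: Exponentials with a pole in \(O\).}
Suppose that \(r\ne0\). Then \(O\ne\widetilde\Omega\), so \(\partial O\) contains a point of \(\Sigma\cap\widetilde\Omega\). A nearby point of \(O\) is closer to \(\Sigma\) than to \(\partial\widetilde\Omega\). After translating and dilating the coordinates, we may assume that
\[
\{|x|<1\}\subset O,\qquad\dist(0,\Sigma)=1,\qquad\dist(0,\partial\widetilde\Omega)=1/a,\quad 0<a<1.
\]
Let \(x^*=x/|x|^2\). For orthogonal unit vectors \(\omega,\omega'\) and \(\tau\ge1\), the Kelvin transform
\[
e_\tau(x)=|x|^{2-n}\exp\bigl(\tau(\omega+i\omega')\cdot x^*\bigr)
\]
is harmonic in \(\R^n\setminus\{0\}\). The function \(H_\tau=e_\tau-|x|^{2-n}\) contains only spherical harmonics of positive degree, so its flux through \(\partial\widetilde\Omega\) is zero. Let \(k_\tau\) be the mean-zero harmonic function in \(\widetilde\Omega\) with \(\partial_\nu k_\tau=-\partial_\nu H_\tau\).

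On \(\partial\widetilde\Omega\) we have \(|x^*|\le a\). Elliptic estimates therefore give \(\norm{k_\tau}_{C^2}\lesssim\tau^Ne^{a\tau}\) for some \(N\). Take \(\xi\in C_c^\infty(\{|x|<1\})\) equal to one near zero. Then \(h=(1-\xi)H_\tau+k_\tau\) is a function \(h_F\) with \(\supp F\subset O\), and
\[
\norm h_K+\sup_\Sigma|\nabla^2(h-e_\tau)|\lesssim\tau^Ne^{a\tau},\qquad
\sup_\Sigma|\nabla^2e_\tau|\lesssim\tau^2e^\tau.
\]
Step~1 now gives, with a larger \(N\),
\begin{equation}\label{eq:gap}
\Bigl|\int r|\nabla^2e_\tau|^2\dd x\Bigr|\lesssim\tau^Ne^{(1+a)\tau}.
\end{equation}

\medskip\noindent\emph{Step 3: The support of \(r\).}
Since \(e_\tau\) is harmonic,
\[
4|\nabla^2e_\tau|^2=\Delta^2|e_\tau|^2=\Delta^2\bigl(|x|^{4-2n}e^{2\tau\omega\cdot x^*}\bigr).
\]
Define a compactly supported distribution by \(\langle F^*,q\rangle=\langle\Delta^2r,|x|^{4-2n}q(x^*)\rangle\). By \eqref{eq:gap} and Lemma~\ref{lem:support}, it is supported in \(\{|z|\le(1+a)/2\}\). Thus \(\Delta^2r=0\) in the ball \(|x|<2/(1+a)\), and \(r\) is real analytic there. It vanishes for \(|x|<1\), hence in the whole ball. As \(2/(1+a)>1\), this contradicts \(\dist(0,\Sigma)=1\).
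\end{proof}

\section{Carleman estimate and recovery of the initial trace}\label{sec:carleman}

This section prepares the proof of Theorem~\ref{thm:stable}. Let \(\mu\in\mathcal S\) satisfy \eqref{eq:convex}. Fix a smooth bounded domain \(\Omega_1\Supset\Omega\) with \(x_0\notin\overline{\Omega_1}\), and set
\begin{equation}\label{eq:weight}
\psi=|x-x_0|^2,\qquad\phi=\psi-\gamma t^2,\qquad
L=4\bigl(\max_{\overline{\Omega_1}}\psi-\min_{\overline{\Omega_1}}\psi+1\bigr),\qquad
T=\sqrt{L/\gamma}.
\end{equation}
The constant \(\gamma>0\) is chosen in Lemma~\ref{lem:scalar}. For \(s\ge1\), write
\[
\norm y_s=\norm{e^{s\phi}y}_{L^2(\R^n\times(0,T))},\qquad
\norm y_{1,s}=\norm{\nabla_{x,t}y}_s+s\norm y_s,\qquad
|q|_s=\norm{e^{s\psi}q}_{L^2(\R^n)}.
\]
Let \(\Box=\partial_t^2-\mu\Delta\). All constants are uniform in \(\mu\).

\subsection{The scalar estimate}

\begin{lemma}\label{lem:scalar}
If \(\gamma\) is small enough, then for all large \(s\) and all \(y\in H^2\) that are odd in \(t\) and compactly supported in \(\Omega_1\times(-T,T)\),
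\[
s\norm y_{1,s}^2+|y_t(0)|_s^2\lesssim\norm{\Box y}_s^2.
\]
\end{lemma}

\begin{proof}
Let \(\g=\mu^{-1}\mathrm dx^2\) and \(X=x-x_0\). For a covector \(\xi\), differentiation along the geodesic flow gives
\[
\Hess_\g\psi(\xi^\sharp,\xi^\sharp)
=\mu\bigl[2\mu|\xi|^2+2(\xi\cdot\nabla\mu)(\xi\cdot X)-|\xi|^2X\cdot\nabla\mu\bigr]
\ge\mu|\xi|^2\bigl(2\mu-|X||\nabla\mu|\bigr).
\]
By \eqref{eq:convex}, \(\Hess_\g\psi\ge c\g\) on \(\overline{\Omega_1}\). Also \(\nabla\psi\) does not vanish there.

In the rest of this proof, gradients and integrals refer to \(\g\). For \(v=e^{s\phi}y\), we have \(e^{s\phi}(\partial_t^2-\Delta_\g)y=(A_s+B_s)v\), where
\[
A_s=\partial_t^2-\Delta_\g+s^2(4\gamma^2t^2-|\nabla\psi|^2),\qquad
B_s=4\gamma st\partial_t+2\gamma s+2s\nabla\psi\cdot\nabla+s\Delta_\g\psi.
\]
The first operator is symmetric and the second is skew-symmetric. Computing their commutator gives
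\[
\begin{aligned}
\norm{(A_s+B_s)v}^2={}&\norm{A_sv}^2+\norm{B_sv}^2
+4s\int\Hess_\g\psi(\nabla v,\nabla v)
+4s^3\int\Hess_\g\psi(\nabla\psi,\nabla\psi)v^2\\
&-s\int(\Delta_\g^2\psi)v^2-8\gamma s\norm{v_t}^2-32\gamma^3s^3\norm{tv}^2.
\end{aligned}
\]
We have \(\gamma^3t^2\le\gamma^2L\). Pairing \(A_sv\) with \(v\) gives
\[
\norm{v_t}^2\le\norm{A_sv}\norm v+\norm{\nabla v}^2+4\gamma Ls^2\norm v^2.
\]
Thus the negative terms are absorbed if we first take \(\gamma\) small and then \(s\) large. We obtain
\[
s\norm{\nabla_{x,t}v}^2+s^3\norm v^2\lesssim\norm{(A_s+B_s)v}^2.
\]
The first-order operator \(\Delta_\g-\mu\Delta\) is absorbed as well, which proves the interior estimate.

Finally, differentiate \(\int e^{2s\phi}(y_t^2+|\nabla y|^2)\) in time and integrate over \((0,T)\). This gives \(|y_t(0)|_s^2\lesssim s\norm y_{1,s}^2+\norm{\Box y}_s\norm y_{1,s}\), and the trace estimate follows.
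\end{proof}

\subsection{Sources in divergence form}

The next estimate plays the role of the acoustic and initial-trace estimates in \cite[Section~5]{DD}. Weak-norm Carleman estimates were used earlier in \cite{IY03}. We prove the form needed here by subtracting an elliptic corrector.

\begin{proposition}\label{prop:carleman}
Let \(y,F,Q\) be smooth for \(t\ge0\) and supported in a fixed compact subset of \(\Omega_1\times[0,T)\). Suppose that
\[
\Box y=\diver F+Q,\qquad y(\cdot,0)=0,\qquad F(\cdot,0)=0.
\]
Then, for all large \(s\),
\begin{equation}\label{eq:carleman}
s\norm y_{1,s}^2+|y_t(0)|_s^2\lesssim\norm Q_s^2+s^2\norm F_s^2+\norm{F_t}_s^2.
\end{equation}
\end{proposition}

\begin{proof}
Extend \(y,F,Q\) oddly in time. Then \(y\in H^2\), \(F\in H^1\), and the equation holds across \(t=0\). Write
\[
\mu^{-1}e^{s\phi}\Box e^{-s\phi}=-\Delta+K_s,
\]
where \(K_s\) is a combination of \(\partial_t^2\), \(s\nabla_{x,t}\) and \(s^2\), with coefficients bounded uniformly in \(s\). With \(\widehat F=\mu^{-1}e^{s\phi}F\), we have
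\[
(-\Delta+K_s)(e^{s\phi}y)=\diver\widehat F+\widehat Q,\qquad
\norm{\widehat Q}\lesssim\norm Q_s+s\norm F_s.
\]
Let \(z=(s^2-\partial_t^2-\Delta)^{-1}\diver\widehat F\) on \(\R^{n+1}\). This function lies in \(H^2\) and is odd in time. By Plancherel's theorem,
\begin{equation}\label{eq:z}
\norm{\nabla_{x,t}z}+s\norm z\lesssim\norm F_s,\qquad
\norm{\nabla_{x,t}z_t}+s\norm{z_t}\lesssim s\norm F_s+\norm{F_t}_s.
\end{equation}
Choose \(\xi\in C_c^\infty(\Omega_1\times(-T,T))\), even in time and equal to one near the fixed support. Put \(\widehat y=y-e^{-s\phi}\xi z\). The divergence terms cancel, leaving
\[
(-\Delta+K_s)(e^{s\phi}\widehat y)=\widehat Q+\xi(s^2z-z_{tt})+[\Delta,\xi]z-K_s(\xi z).
\]
By \eqref{eq:z}, this has norm at most \(C(\norm Q_s+s\norm F_s+\norm{F_t}_s)\). Lemma~\ref{lem:scalar} gives \eqref{eq:carleman} with \(\widehat y\) on the left. The contribution of the corrector is bounded by \eqref{eq:z} and the inequality \(\norm{z_t(\cdot,0)}^2\le2\norm{z_t}\norm{z_{tt}}\).
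\end{proof}

\subsection{Transport and elliptic estimates}

\begin{lemma}\label{lem:transport}
For \(q\in C_c^\infty(\Omega_1)\) and \(s\ge1\),
\begin{align}
s|q|_s^2&\lesssim|\partial_jq|_s^2\qquad(1\le j\le n),\label{eq:transport}\\
s|\nabla q|_s^2&\lesssim|\nabla\wedge(E\nabla q)|_s^2,\label{eq:Etransport}\\
s|\nabla q|_s^2+s^3|q|_s^2&\lesssim|\Delta q|_s^2.\label{eq:elliptic}
\end{align}
\end{lemma}

\begin{proof}
Let \(v=e^{s\psi}q\). As in \cite[Section~6]{DD}, integration by parts gives
\[
|\partial_jq|_s^2=\norm{\partial_jv}^2+s^2\norm{(\partial_j\psi)v}^2+2s\norm v^2.
\]
Keeping the last term proves \eqref{eq:transport} in every orthonormal coordinate system.

Choose coordinates in which \(E\) is diagonal, with entries \(E_1,\dots,E_n\). Then
\[
(\nabla\wedge(E\nabla q))_{jk}=(E_k-E_j)\partial_j\partial_kq.
\]
Since \(E\) is not a multiple of the identity, for every \(k\) there is \(j\) with \(E_j\ne E_k\). Applying \eqref{eq:transport} to \(\partial_kq\) proves \eqref{eq:Etransport}.

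The spatial part of the commutator identity in Lemma~\ref{lem:scalar}, for the Euclidean metric, gives
\[
|\Delta q|_s^2\ge8s\norm{\nabla v}^2+32s^3\norm{\,|x-x_0|v}^2.
\]
This implies \eqref{eq:elliptic}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:unique} and~\ref{thm:stable}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Both coefficients are Lipschitz on \(\Omega\cap\mathcal N\) for some open set \(\mathcal N\supset\partial\Omega\setminus\Gamma\). The set \(\partial\Omega\setminus\mathcal N\) is a compact subset of \(\Gamma\). We may therefore fix \(\chi=\chi_i\) so that the set \(K\) in \eqref{eq:K} lies in \(\mathcal N\).

Let \(h\in\mathcal H_0\). For large \(k\), the function \(\theta_k\) is supported in \((0,T)\). Equality of the measurements and Proposition~\ref{prop:pulses} give a sequence \(\lambda\to\infty\) along which
\[
\mathcal E^{\mu_1}_\lambda(\chi\nabla h)-\mathcal E^{\mu_2}_\lambda(\chi\nabla h)\longrightarrow0.
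\]
Insert \eqref{eq:asymptotics}. The terms of order \(\lambda\) cancel. Dividing by \(\sqrt\lambda\) shows that the two boundary integrals are equal, so they cancel too. What remains gives
\[
\Bigl|\int_\Omega(\mu_1-\mu_2)|\nabla^2h|^2\dd x\Bigr|\le C\norm h_K^2,
\]
with \(C\) independent of \(h\). Both sides are continuous in the \(C^2(\overline\Omega)\) norm, so the inequality holds for all \(h\in\mathcal H\). Proposition~\ref{prop:complete} gives \(\mu_1=\mu_2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Choose \(\gamma\) and \(T\) as in Section~\ref{sec:carleman}, with \(\mu=\mu_1\). Choose \(\ell\) so that Lemma~\ref{lem:whole} applies with \(k=n+12\). Set
\[
r=\mu_1-\mu_2,\qquad U=u_{\mu_1}-u_{\mu_2},\qquad
w=\partial_t^4U=y_{\mu_1}-y_{\mu_2}.
\]

\medskip\noindent\emph{Step 1: The exterior field.}
Outside \(\Omega\), the solenoidal field \(U\) satisfies \(U_{tt}-\Delta U+\nabla P=0\) with zero initial data. By Lemma~\ref{lem:whole}, \(\partial_\nu U-P\nu\) is uniformly bounded in \(L^2(\partial\Omega\times(0,T))\). The energy identity in the exterior and interpolation in time give
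\[
\sup_{0\le t\le T}\norm{U_t(t)}_{L^2(\R^n\setminus\Omega)}^2
\lesssim\norm{U_t}_{L^2(\partial\Omega\times(0,T))}\lesssim\mathcal D_T^{1/2}.
\]
Integrating in time and interpolating with the uniform \(H^{12}\) bound for \(U\), we obtain
\begin{equation}\label{eq:exterior}
\norm w_{H^2((\Omega_1\setminus\overline\Omega)\times(0,T))}\lesssim\mathcal D_T^{1/8}.
\end{equation}

\medskip\noindent\emph{Step 2: The vorticity equation.}
By \eqref{eq:y}, there is a pressure \(P'\) such that
\[
w_{tt}-\diver(2\mu_1\e(w))+\nabla P'=\diver(2r\e(y_{\mu_2})),\qquad
w(0)=0,\qquad w_t(0)=\mathbb P(2E\nabla r).
\]
Let \(W=\nabla\wedge w\). Since \(\diver w=0\), we have \(\Delta w_k=\sum_j\partial_jW_{jk}\) and
\[
(\diver(2\mu_1\e(w)))_k=\mu_1\Delta w_k+\sum_j(\partial_j\mu_1)(W_{jk}+2\partial_kw_j).
\]
Applying \(\nabla\wedge\) removes the pressure. It also removes the second derivatives of \(w\) that would come from the last term. Hence
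\begin{equation}\label{eq:vorticity}
\begin{gathered}
\Box W=\mathcal L_1W+\mathcal L_2w+\nabla\wedge\diver(2r\e(y_{\mu_2})),\\
W(0)=0,\qquad W_t(0)=2\nabla\wedge(E\nabla r),
\end{gathered}
\end{equation}
where \(\mathcal L_1,\mathcal L_2\) are first-order spatial operators with uniformly bounded coefficients.

Take \(\zeta\in C_c^\infty(\Omega_1)\) equal to one near \(\overline\Omega\), and \(\eta_0\in C_c^\infty([0,T))\) equal to one on \([0,T/2]\). Put \(\widehat W=\zeta\eta_0W\) and \(\widehat w=\zeta\eta_0w\). The cutoff errors are supported outside \(\overline\Omega\) or in \(t\ge T/2\). By \eqref{eq:exterior}, Lemma~\ref{lem:whole} and \eqref{eq:weight}, their squared weighted norms are bounded by a constant times
\[
\mathcal R_s=e^{2s\max\psi}\mathcal D_T^{1/4}+e^{2s(\min\psi-1)},
\]
where the extrema are taken over \(\overline{\Omega_1}\).

\medskip\noindent\emph{Step 3: Absorption.}
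After multiplication by the cutoffs, each component of the last term in \eqref{eq:vorticity} has the form \(\diver F\). Since \(y_{\mu_2}(0)=0\),
\[
|F|\lesssim t(|r|+|\nabla r|),\qquad|F_t|\lesssim|r|+|\nabla r|.
\]
Integrating the Gaussian factor in time and using \eqref{eq:transport}, we find
\[
s^2\norm F_s^2+\norm{F_t}_s^2
\lesssim(s^2s^{-3/2}+s^{-1/2})|\nabla r|_s^2\lesssim s^{1/2}|\nabla r|_s^2.
\]
Estimate \eqref{eq:elliptic}, applied at each time, gives
\[
\norm{\nabla\widehat w}_s^2+\norm{\widehat w}_s^2\lesssim\norm{\widehat W}_{1,s}^2+\mathcal R_s.
\]
Apply Proposition~\ref{prop:carleman} to the components of \(\widehat W\). This yields
\[
s\norm{\widehat W}_{1,s}^2+|\nabla\wedge(E\nabla r)|_s^2
\lesssim\norm{\widehat W}_{1,s}^2+s^{1/2}|\nabla r|_s^2+\mathcal R_s.
\]
By \eqref{eq:Etransport}, the first two terms on the right are absorbed for \(s\ge s_0\), with a uniform threshold \(s_0\). Thus \(|\nabla r|_s^2\lesssim\mathcal R_s\). Poincar\'e's inequality gives, with \(A=2(\max\psi-\min\psi)\),
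\[
\norm r_{H^1(\Omega)}^2\lesssim e^{As}\mathcal D_T^{1/4}+e^{-2s},\qquad s\ge s_0.
\]

If \(\mathcal D_T=0\), let \(s\to\infty\). Otherwise put \(s_*=-\log\mathcal D_T/(4(A+2))\). If \(s_*\ge s_0\), the choice \(s=s_*\) proves the theorem with \(\vartheta=1/(4(A+2))\). If \(s_*<s_0\), then \(\mathcal D_T\) is bounded below by a fixed positive constant, and the estimate follows from the a priori bound on \(r\).
\end{proof}

\end{document}
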